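\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem,hyperref}
\setlist[enumerate]{label=(\roman*),itemsep=0pt,parsep=0pt}
\allowdisplaybreaks

\def\FF{\mathbb{F}}
\def\ZZ{\mathbb{Z}}
\def\Fp{\mathbb{F}_p}
\def\Fq{\mathbb{F}_q}
\def\Qp{\mathbb{Q}_p}
\def\Cp{\mathbb{C}_p}
\def\OK{\mathcal{O}_K}
\def\cD{\mathcal{D}}
\def\cJ{\mathcal{J}}
\def\cO{\mathcal{O}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\cW{\mathcal{W}}
\def\cZ{\mathcal{Z}}
\def\fm{\mathfrak{m}}
\def\be{\mathbf{e}}
\def\bp{\mathbf{p}}
\def\bw{\mathbf{w}}
\def\one{\mathbf{1}}
\def\x{^{\times}}
\def\rbar{\overline{r}}
\def\rhobar{\overline{\rho}}
\def\eqdef{\overset{\mathrm{def}}{=}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\val}{val}
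\DeclareMathOperator{\gr}{gr}
\newcommand{\ovl}[1]{\overline{#1}}
\newcommand{\un}[1]{\underline{#1}}
\newcommand{\pmat}[1]{\begin{pmatrix}#1\end{pmatrix}}
\newcommand{\smat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\newcommand{\dbra}[1]{(\!(#1)\!)}
\newcommand{\ddbra}[1]{[\![#1]\!]}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Multivariable $(\varphi,\OK\x)$-modules in the maximally non-split case: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K/\Qp$ be finite unramified, and let $\pi$ be the mod $p$ representation of $\GL_2(K)$ that a Galois representation $\rbar$ cuts out in the cohomology of a tower of Shimura curves. When the local component $\rbar_v$ is generic and maximally non-split, Y.~Wang proved that the multivariable $(\varphi,\OK\x)$-modules $D_A(\pi)$ and $D_A^{\otimes}(\rbar_v(1))$ are isomorphic. We give a short proof under the same hypotheses. We read $D_A^{\otimes}(\rbar_v(1))$ off the Fontaine--Laffaille module, write down the isomorphism to finite order, and correct it by successive approximation. The earlier computation of the rank and Frobenius of $D_A(\pi)$ is not needed.
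\end{abstract}

\tableofcontents

\section{Introduction}

Let $p$ be a prime. For $\GL_2(\Qp)$, Colmez's functor (\cite{Col10}) recovers the $(\varphi,\Gamma)$-module of a mod $p$ Galois representation from the corresponding smooth representation. For an unramified extension $K\neq\Qp$ no such correspondence is known. Breuil--Herzig--Hu--Morra--Schraen have nevertheless defined multivariable $(\varphi,\OK\x)$-modules on both sides (\cite{BHHMS2}, \cite{BHHMS3}), and they conjecture that the two agree in the cohomology of Shimura curves.

\medskip

Our global setting is that of \cite{Wang3}. The field $F$ is totally real with $p$ unramified, and $D$ is a quaternion algebra over $F$, split above $p$ and at a single infinite place, with Shimura curves $X_V$. The coefficient field $\FF/\Fp$ is finite and large enough, and $\rbar:\Gal(\ovl F/F)\to\GL_2(\FF)$ is continuous and absolutely irreducible, with local components $\rbar_w$. Write $S_D$ and $S_{\rbar}$ for the finite places ramified in $D$ and in $\rbar$, and $S_p$ for those above $p$. Fix $v\in S_p$ and put $K\eqdef F_v$, $f\eqdef[K:\Qp]$, $q\eqdef p^f$. The hypotheses are:
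\begin{enumerate}
\item $p\geq5$, $\rbar$ stays absolutely irreducible over $F(\sqrt[p]{1})$, and its projective image over $F(\sqrt[5]{1})$ is not $A_5$;
\item for $w\in S_p$, $\rbar_w$ is generic (\cite[Def.~11.7]{BP12});
\item for $w\in S_D$, $\rbar_w$ is not scalar;
\item for $w\in(S_D\cup S_{\rbar})\setminus S_p$, the framed deformation ring of $\rbar_w$ is formally smooth over $W(\FF)$;
\item on inertia, some twist of $\rbar_v$ has the shape
\begin{equation}\label{Eq shape}
\pmat{\omega_f^{\sum_{j=0}^{f-1}(r_j+1)p^j}&*\\0&1},\qquad \max\{12,2f+1\}\leq r_j\leq p-\max\{15,2f+3\},
\end{equation}
where $\omega_f$ is the fundamental character attached to a fixed embedding $\sigma_0:\Fq\hookrightarrow\FF$.
\end{enumerate}
With $U^v$, $\ovl M^v$ and $\fm'$ as in \cite[\S3.3]{BD14} and \cite[\S6.5]{EGS15}, the local factor at $v$ is
\begin{equation}\label{Eq pi}
\pi\eqdef\Hom_{U^v}\Big(\ovl M^v,\Hom_{\Gal(\ovl F/F)}\big(\rbar,\varinjlim_V H^1_{\text{\'et}}(X_V\times_F\ovl F,\FF)\big)\Big)[\fm'].
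\end{equation}
As usual $\rbar$ is taken to be modular, so that $\pi\neq0$.

\medskip

Let $R\eqdef\FF\ddbra{\OK}$, with maximal ideal $\fm$ and Dirac measures $\delta_x$, and let $Y_j\eqdef\sum_{a\in\Fq\x}\sigma_0(a)^{-p^j}\delta_{[a]}$. Inverting $Y_0\cdots Y_{f-1}$ and completing for the $\fm$-adic valuation gives the ring $A$. It carries the operators $\varphi(\delta_x)=\delta_{px}$ and $a(\delta_x)=\delta_{ax}$ for $a\in\OK\x$. An \'etale $(\varphi,\OK\x)$-module is a finite free $A$-module with commuting continuous semilinear actions of $\varphi$ and $\OK\x$ for which $\mathrm{id}\otimes\varphi$ is bijective.

Give the linear dual $\pi^\vee$ the contragredient action. We let $\delta_x$, $a\in\OK\x$ and $\psi$ act on it as $\smat{1&x\\0&1}$, $\smat{a&0\\0&1}$ and $\smat{p^{-1}&0\\0&1}$. Filter $\pi^\vee$ by the powers of the maximal ideal $\fm_{I_1}$ of the Iwasawa algebra of the pro-$p$ Iwahori subgroup $I_1$. Then $D_A(\pi)$ is the completion of $A\otimes_R\pi^\vee$ for the tensor product filtration. It comes with a continuous $A$-linear map
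\[
\beta:D_A(\pi)\to A\otimes_{\varphi,A}D_A(\pi),\qquad\beta(\ell)=\sum_{x\in\OK/p}\delta_x\otimes\psi(\delta_{-x}\ell)\quad(\ell\in\pi^\vee).
\]
When $\beta$ is bijective, the Frobenius of $D_A(\pi)$ is defined by $\beta^{-1}=\mathrm{id}\otimes\varphi$. The functor $D_A^\otimes$ on Galois representations is recalled in \S\ref{Sec DA}. We give a new proof of the following result.

\begin{theorem}[{\cite[Thm.~1.1]{Wang3}}; see \S\ref{Sec main}]\label{Thm main}
Assume (i)--(v), and that the set $W(\rbar_v)$ of Serre weights (\cite[\S3]{BDJ10}) has one element. Then for $\pi$ as in \eqref{Eq pi}, $D_A(\pi)$ is an \'etale $(\varphi,\OK\x)$-module over $A$, and as such
\[
D_A(\pi)\cong D_A^\otimes(\rbar_v(1)).
\]
\end{theorem}

The analogue for semisimple $\rbar_v$ is \cite[Thm.~3.1.3]{BHHMS3}. The proof in \cite{Wang3} parametrizes extensions of Lubin--Tate $(\varphi,\OK\x)$-modules, transports them to $A$ entry by entry, and finds their Fontaine--Laffaille modules through cyclotomic and Wach modules. It then matches the result with the explicit Frobenius matrix of $D_A(\pi)$, which comes from the long construction in \cite{Wang2}. The later article \cite{Wang4} removes the condition on $W(\rbar_v)$, building on both papers. We do not treat that extension, and we use no result of these three papers.

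Our argument has three steps.
\begin{enumerate}[label=(\arabic*)]
\item A Fontaine--Laffaille module and a parameter $t$ give a Frobenius matrix $C(t)$, and nearby parameters give canonically isomorphic modules. The crystalline parameter, the Lubin--Tate parameter and that of $A$ are near one another. This determines $D_A^\otimes(\rbar_v(1))$.
\item A finite-dimensional space of polynomials on Witt vectors of length two gives a map from $\pi^\vee$ to $D_A^\otimes(\rbar_v(1))$ which is defined, and compatible with Frobenius, modulo terms of degree $>f$. Everything is a tensor product over the embeddings of $\Fq$, and the verification comes down to two linear inequalities.
\item Iterating Frobenius makes this map exact. The limit is automatically filtered, so it extends to $D_A(\pi)$. It is bijective by a count of generators.
\end{enumerate}
About $\pi$ we use only the three published facts in Proposition~\ref{Prop input}: its $K_1$-invariants, an ideal killing $\gr(\pi^\vee)$, and the constants of Breuil--Diamond. The earlier proof depends on all three as well.

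Several ideas are borrowed. The approximation of Frobenius matrices in step (1) is the method of \cite{FL82} and \cite{Wac97}; it is applied to single matrix entries in \cite{Wang3}. The estimate comparing the last two parameters is in \cite[Lemma~2.9.2]{BHHMS3} and \cite[Lemma~4.4]{Wang3}, and we reprove it by untilting. Step (2) uses a version of Bol's identity (\cite{Bol49}), Dwork's expansion of Gauss sums (\cite{Dwo60}), and the representations of weight $2p-2-r$ and the multiplicity one arguments of \cite{BP12}. Normalizing the basis by the characters of $\pi^{I_1}$, and starting from vectors of $\pi^{K_1}$ of depth about $f$, follow \cite{BHHMS3} and \cite{Wang2}.

\subsection*{Organization of the article}

Step (1) occupies \S\ref{Sec LT} and \S\ref{Sec DA}. The polynomial computation of step (2) is in \S\ref{Sec Witt}. In \S\ref{Sec main} we apply it to $\pi$ and carry out step (3).

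\subsection*{Notation}

Put $\cJ\eqdef\{0,\dots,f-1\}=\ZZ/f\ZZ$ and $\sigma_j\eqdef\sigma_0^{p^j}$, and view $\Fq$ inside $\FF$ through $\sigma_0$. For $J\subseteq\cJ$ we write $J^c$ for the complement, $J+1$ for the translate and $\one_{j\in J}$ for the indicator. Let $K_0\eqdef\GL_2(\OK)$. Its subgroups $I$, $K_1$, $N_0$, $H$ are the upper Iwahori subgroup, the kernel of reduction modulo $p$, the upper unipotent matrices, and the diagonal Teichm\"uller matrices. Put $\bp\eqdef\smat{p&0\\0&1}$ and $\bw\eqdef\smat{0&1\\1&0}$.

Let $\rhobar\eqdef\rbar_v^\vee$. Theorem~\ref{Thm main} is insensitive to twisting (\cite[Lemmas~2.9.7, 3.1.1]{BHHMS3}), so we assume that $\rhobar$ itself has the shape \eqref{Eq shape} on inertia. Set
\[
h_j\eqdef r_j+1,\qquad m_j\eqdef p-1-r_j,\qquad r\eqdef\sum_{j\in\cJ}r_jp^j,\qquad m_J\eqdef\sum_{j\in J}m_jp^j.
\]
Outside Proposition~\ref{Prop input}, the only bounds we need are
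\begin{equation}\label{Eq generic}
f+1\leq r_j\leq p-3-f.
\end{equation}
As in \cite[\S2.1]{BD14}, we have $\rhobar=\Hom_{\Fil,\varphi}(M,A_{\mathrm{cris}}/p)$ for a Fontaine--Laffaille module $M=\bigoplus_jM_j$. The $\sigma_j$-part $M_j$ has a basis of two vectors of weights $0$ and $h_j$, and the divided Frobenius $M_j\to M_{j-1}$ has matrix
\[
\Phi_j=\pmat{\alpha_j&\beta_j\gamma_j\\0&\beta_j},\qquad\alpha_j,\beta_j\in\FF\x,\ \gamma_j\in\FF.
\]
By \emph{loc.\,cit.}, the condition $|W(\rhobar)|=1$ means that every $\gamma_j$ is nonzero, and the Serre weight is then $\sigma\eqdef\bigotimes_j(\Sym^{r_j}\FF^2)^{\sigma_j}$. We put
\[
c_J\eqdef\prod_{j\in J}\frac{\alpha_j\gamma_{j+1}}{\gamma_j}\prod_{j\notin J}\beta_j.
\]

\section{From Fontaine--Laffaille to Lubin--Tate modules}\label{Sec LT}

In this section we find the Lubin--Tate $(\varphi_q,\OK\x)$-module of $\rhobar^\vee$, where $\varphi_q\eqdef\varphi^f$. The result is Proposition~\ref{Prop LT}.

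For a unit $t$ of an $\FF$-algebra, define
\[
C_j(t)\eqdef\Phi_j\pmat{1&0\\0&t^{h_j}},\qquad C(t)\eqdef C_0(t)C_1(t^p)\cdots C_{f-1}(t^{p^{f-1}}).
\]
Let $B$ be an $\FF$-algebra, complete for a submultiplicative ultrametric norm that is trivial on $\FF$. We write the norm additively as $\val$, and for a matrix we take the minimum over the entries. Suppose that $B$ has an $\FF$-algebra endomorphism $\varphi_q$ multiplying $\val$ by $q$. A \emph{parameter} is a unit $t$ with $\val(t^{\pm1})=\pm1$. We define an equivalence relation on parameters by
\[
t\sim t'\iff\val(t/t'-1)\geq\eta,\qquad\text{where }\eta\eqdef1-\frac1p>\frac{p-2}{p-1}.
\]

\begin{lemma}\label{Lem rigid}
Let $t\sim t'$ and let $\eta\leq\nu\leq\val(t/t'-1)$.
\begin{enumerate}
\item If $V\in\mathrm M_2(B)$ and $\val(V-1)\geq p^{i+1}\nu$, then $\val\big(C_j(t^{p^i})VC_j(t'^{p^i})^{-1}-1\big)\geq p^i\nu$.
\item There is a unique matrix $U=U(t,t')$ with $\val(U-1)\geq\eta$ and $C(t)\varphi_q(U)=UC(t')$. It satisfies $\val(U-1)\geq\nu$.
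\end{enumerate}
\end{lemma}

\begin{proof}
(i). For $V=1$ the matrix in question is $\Phi_j\,\mathrm{diag}\big(0,(t/t')^{p^ih_j}-1\big)\Phi_j^{-1}$, and the bound is clear. Since $h_j\leq p-2$, the contribution of $V-1$ has valuation at least $p^i(p\nu-(p-2))\geq p^i\nu$.

(ii). Applying (i) $f$ times shows that $U\mapsto C(t)\varphi_q(U)C(t')^{-1}$ preserves the ball $\val(U-1)\geq\nu$. A difference of valuation $\kappa\geq\eta$ is sent to one of valuation at least
\[
q\kappa-(q-1)\tfrac{p-2}{p-1}\geq\kappa+(q-1)\big(\eta-\tfrac{p-2}{p-1}\big).
\]
So the map is a contraction on each of these balls, including the one with $\nu=\eta$.
\end{proof}

\begin{definition}\label{Def adapted}
Let a group $G$ act on $B$ by isometric $\FF$-algebra automorphisms commuting with $\varphi_q$, and let $t$ be a parameter with $g(t)\sim t$ for all $g\in G$. A basis $\be$ of a rank two $(\varphi_q,G)$-module over $B$ is \emph{$t$-adapted} if $\varphi_q(\be)=\be\,C(t)$ and $\val(\Mat(g)-1)\geq\eta$ for all $g\in G$.
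\end{definition}

Since $g$ commutes with $\varphi_q$, Lemma~\ref{Lem rigid}(ii) gives two properties of a $t$-adapted basis $\be$.
\begin{enumerate}[label=(A\arabic*)]
\item We have $\Mat(g)=U(t,g(t))$. In particular, $g$ fixes $\be$ whenever it fixes $t$.
\item If $t'\sim t$, then $\be\,U(t,t')$ is $t'$-adapted.
\end{enumerate}

Normalize the valuations of $\Cp$ and $\Cp^\flat$ by $\val(p)=1$ and $\val(y)=\val(y^\sharp)$. Choose $\xi\in\Cp^\flat$ with $\xi^\sharp=-p$. As $y\mapsto y^\sharp$ is additive modulo $p$ on integral elements, $\val(y^\sharp-1)\geq\eta$ implies $\val(y-1)\geq\eta$. In particular $g(\xi)\sim\xi$ for all $g$ in $G_K\eqdef\Gal(\ovl K/K)$.

\begin{lemma}\label{Lem two terms}
Let $L$ be a complete algebraically closed extension of $\Cp^\flat$, and let $Q\in\{p,q\}$. Suppose that $y_n\in L$ ($n\in\ZZ$) satisfy $\val(y_n)=Q^{-n}/(Q-1)$, and that $\sum_ny_n^\sharp p^n=0$ in the untilt of $L$ over $\Cp$. Then $y_{-1}/y_0\sim\xi$.
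\end{lemma}

\begin{proof}
The terms $n=-1,0$ have valuation $1/(Q-1)$. All others have valuation larger by at least $1-1/Q\geq\eta$. Hence $\val\big((y_{-1}/(y_0\xi))^\sharp-1\big)\geq\eta$.
\end{proof}

Take the Lubin--Tate group with logarithm $\log_{\mathrm{LT}}(y)=\sum_{i\geq0}p^{-i}y^{q^i}$. Let $(\zeta_k)_{k\geq1}$ generate its Tate module, and let $K_\infty\eqdef K(\zeta_1,\zeta_2,\dots)$. The Lubin--Tate variable is the element $T\in\Cp^\flat$ with $(T^{q^{-k}})^\sharp\equiv\zeta_{k+1}\bmod p$, so $\val(T)=1/(q-1)$. (Shifting the indices replaces $T$ by a power $\varphi_q^i(T)$, which does not affect the modules below up to isomorphism.) Since $\zeta_{k+1}$ is a torsion point, $\log_{\mathrm{LT}}\big((T^{q^{-k}})^\sharp\big)$ lies in $p\cO_{\Cp}$. Therefore
\begin{equation}\label{Eq log}
\sum_{n\in\ZZ}(T^{q^{-n}})^\sharp p^n=\lim_{k\to\infty}p^k\log_{\mathrm{LT}}\big((T^{q^{-k}})^\sharp\big)=0,
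\end{equation}
and Lemma~\ref{Lem two terms} gives $T^{q-1}\sim\xi$.

Let $B_j\eqdef\FF\otimes_{\sigma_j,\Fq}\Cp^\flat$, with the sup norm in an $\Fq$-basis of $\FF$ and unit ball $B_j^\circ$. The Frobenius of $\Cp^\flat$ induces $\FF$-linear bijections $\varphi:B_{j+1}\to B_j$. The Lubin--Tate module $D_{K,\sigma_0}(V)$ of a representation $V$ is a $(\varphi_q,\OK\x)$-module over $\FF\dbra T$. It satisfies $B_0\otimes_{\FF\dbra T}D_{K,\sigma_0}(V)=B_0\otimes_\FF V$, compatibly with $\varphi_q$ and $G_K$ (\cite[\S2.1]{BHHMS3}).

\begin{proposition}\label{Prop LT}
The $(\varphi_q,\OK\x)$-module $\FF\dbra{T^{1/p^\infty}}\otimes_{\FF\dbra T}D_{K,\sigma_0}(\rhobar^\vee)$ has a $T^{q-1}$-adapted basis.
\end{proposition}

\begin{proof}
For $i\leq p-2$, the divided Frobenius $\varphi_i$ vanishes modulo $p$ on $\Fil^pA_{\mathrm{cris}}$. So, as is classical, we may compute $\rhobar$ with $A_{\mathrm{cris}}/(p,\Fil^p)=\cO_{\Cp^\flat}/\xi^p$ in place of $A_{\mathrm{cris}}/p$. In this quotient $\Fil^i=(\xi^i)$ and $\varphi_i(\xi^iy)=y^p$, because $\varphi_1([\xi]+p)=1+[\xi]^p/p$ maps to $1$.

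Write the image of the basis of $M_j$ as $\varphi(z_{j+1})$, where $z_{j+1}\in(B_{j+1}^\circ/\xi)^2$ is a row vector. The conditions defining an element of $\rhobar$ become
\[
z_j\equiv\varphi(z_{j+1})C_j(\xi)^{-1}\mod\xi\qquad(j\in\cJ).
\]
The right side is additive in $(z_j)_j$ and raises any valuation $\kappa\geq1$ to at least $p\kappa-(p-2)\geq\kappa+1$. Hence each solution modulo $\xi$ lifts uniquely to an exact solution, and exact solutions are automatically integral. Keeping only $z=z_0$, we obtain
\[
\rhobar\cong\cZ\eqdef\{z\in B_0^2:\varphi_q(z)=zC(\xi)\},
\]
where the Galois action $\star$ on $\cZ$ satisfies $g\star z\equiv g(z)\bmod\xi$.

A nonzero $z\in\cZ$ satisfies $q\val(z)\leq\val(z)+(q-1)\frac{p-2}{p-1}$, so $\val(z)<\eta$. The elements $g\star z$ and $g(z)U(g(\xi),\xi)$ of $\cZ$ agree modulo valuation $\geq\eta$. They are therefore equal.

By Lang's theorem, $B_0\otimes_\FF\cZ=\Cp^\flat\otimes_{\Fq}\cZ\to B_0^2$ is bijective. So the two coordinate functions form a basis $\be$ of $\Hom_\FF(\cZ,B_0)=B_0\otimes_\FF\rhobar^\vee$. We have $\varphi_q(\be)=\be\,C(\xi)$ and $g(\be)=\be\,U(g(\xi),\xi)^{-1}$, so $\be$ is $\xi$-adapted. By (A2) there is a $T^{q-1}$-adapted basis, and by (A1) it is fixed by $\Gal(\ovl K/K_\infty)$. The invariants of this group in $B_0$ are $\FF\dbra{T^{1/p^\infty}}$, which gives the result.
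\end{proof}

\section{The \'etale \texorpdfstring{$(\varphi,\OK\x)$}{(phi,OK*)}-module of the Galois representation}\label{Sec DA}

In this section we compute $D_A^\otimes(\rhobar^\vee(1))$. The form needed later is Corollary~\ref{Cor basis}.

We first choose coordinates on $R$. Let $E$ be the Artin--Hasse exponential, and write $x=(x_0,x_1,\dots)\in W(\Fq)=\OK$ in Witt coordinates. The formula
\begin{equation}\label{Eq AH}
\delta_x=\prod_{j\in\cJ}\prod_{i\geq0}E\big(\sigma_j(x_i)X_j^{p^i}\big)
\end{equation}
identifies $R$ with $\FF\ddbra{X_0,\dots,X_{f-1}}$. Indeed the right side is a continuous character of $\OK$, and the induced map on cotangent spaces is bijective. We read off $\varphi(X_j)=X_{j-1}^p$ and $[a](X_j)=\sigma_j(a)X_j$.

Any element of $\fm\setminus\fm^2$ on which $[\Fq\x]$ acts by $\sigma_j$ lies in $\FF\x X_j+\fm^p$, since its monomials have degree $\equiv1\bmod(p-1)$. Applied to $Y_j$, this shows that $A$ is the completion of $\FF[X_0^{\pm1},\dots,X_{f-1}^{\pm1}]$ for the total degree. Write $A^{\geq k}$ for the series with all terms of degree $\geq k$. Give $A$ the valuation $\val\eqdef\deg/(p-1)$, so that $t_j\eqdef\varphi(X_j)/X_j$ is a parameter. The same remark applied to $a(X_j)$, for $a\in\OK\x$, gives
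\begin{equation}\label{Eq aX}
a(X_j)\in\sigma_j(\ovl a)X_j(1+A^{\geq p-1}),\qquad a(t_j)\in t_j(1+A^{\geq p-1}).
\end{equation}

Next we recall the construction of $D_A^\otimes$ from \cite[\S\S2.4--2.7]{BHHMS3}.
\begin{enumerate}[label=(D\arabic*)]
\item The ring $A'_\infty\eqdef\FF\dbra{T_0^{1/p^\infty}}\big\langle(T_i/T_0^{p^i})^{\pm1/p^\infty},\,1\leq i\leq f-1\big\rangle$ has a multiplicative Gauss valuation with $\val(T_i)=p^i/(q-1)$. It carries the $\FF$-linear map $\varphi_q:T_i\mapsto T_i^q$ and an isometric action of $(\OK\x)^f$, whose $i$-th factor acts on $T_i$ as $\OK\x$ acts on $T$. Let $\Delta_1$ be the kernel of the product map $(\OK\x)^f\to\OK\x$. Then $(A'_\infty)^{\Delta_1}$ is the completed perfection $A_\infty$ of $A$, compatibly with $\varphi_q$ and $\OK\x$.
\item The inclusion $A_\infty\subseteq A'_\infty$ is defined by the identity
\begin{equation}\label{Eq product}
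\prod_{i=0}^{f-1}\sum_{n\in\ZZ}[T_i^{q^{-n}}]p^n=\sum_{n\in\ZZ}[(X'_n)^{p^{-n}}]p^n
\end{equation}
in the Fargues--Fontaine ring $\mathbf B^+(A'_\infty)$. Here the $X'_n$, indexed modulo $f$, are coordinates of $R$ with $\varphi(X'_n)=(X'_{n-1})^p$ and $[a](X'_n)=\sigma_n(a)X'_n$. Their valuation in $A'_\infty$ is that of $T_0\cdots T_{f-1}$, namely $1/(p-1)$ (\cite[Lemma~2.4.2, (62), (63)]{BHHMS3}).
\item Send $T$ to $T_0$, and let $(\OK\x)^f$ act on $D_{K,\sigma_0}(V)$ through its $0$-th factor. Then $D_A^{(0)}(V)$ is the \'etale $(\varphi_q,\OK\x)$-module over $A$, unique up to isomorphism, such that
\[
A_\infty\otimes_AD_A^{(0)}(V)\cong\big(A'_\infty\otimes_{\FF\dbra T}D_{K,\sigma_0}(V)\big)^{\Delta_1}.
\]
There are further modules $D_A^{(i)}(V)$ for $i\in\ZZ/f\ZZ$, and $\OK\x$-equivariant $\varphi$-semilinear maps $\varphi:D_A^{(i)}(V)\to D_A^{(i+1)}(V)$. These maps take bases to bases and their cyclic composite is $\varphi_q$. Finally $D_A^\otimes(V)\eqdef\bigotimes_iD_A^{(i)}(V)$, with the induced $\varphi$ and the diagonal action of $\OK\x$.
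\end{enumerate}

\begin{theorem}\label{Thm Galois}
There are bases $\be_j=(e_j,e'_j)$ of $D_A^{(-j)}(\rhobar^\vee)$, for $j\in\cJ$, such that $\varphi(\be_{j+1})=\be_jC_j(t_j)$ and every $a\in\OK\x$ acts on $\be_j$ by a matrix $G_j(a)\in1+\mathrm M_2(A^{\geq p-1})$.
\end{theorem}

\begin{proof}
Embed $A'_\infty$ isometrically in a complete algebraically closed field $L$, and extend $T\mapsto T_0$ to an isometric embedding $\Cp^\flat\to L$. Apply to \eqref{Eq product} Fontaine's homomorphism $[y]\mapsto y^\sharp$. The factor $i=0$ vanishes by \eqref{Eq log}. So Lemma~\ref{Lem two terms}, applied to the right side, gives $\varphi(X'_0)/X'_0\sim\xi\sim T_0^{q-1}$. By (D2) the map $A\to A'_\infty$ does not decrease $\val$, and $X'_0\in\FF\x X_0(1+A^{\geq p-1})$. Hence $t_0\sim T_0^{q-1}$ in $A'_\infty$.

By Proposition~\ref{Prop LT} and (A2), $A'_\infty\otimes D_{K,\sigma_0}(\rhobar^\vee)$ has a $t_0$-adapted basis $\be_0$ for the group $(\OK\x)^f$. By (A1), $\Delta_1$ fixes $\be_0$, and $a\in\OK\x$ acts by $G_0(a)=U(t_0,a(t_0))$. By uniqueness this matrix can be computed in $A$. There Lemma~\ref{Lem rigid}(ii) and \eqref{Eq aX} show that it lies in $1+\mathrm M_2(A^{\geq p-1})$ and tends to $1$ as $a\to1$. Thus the $A$-span of $\be_0$ is $D_A^{(0)}(\rhobar^\vee)$.

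Put $\be_f\eqdef\be_0$ and $\be_j\eqdef\varphi(\be_{j+1})C_j(t_j)^{-1}$ for $j=f-1,\dots,1$. The same relation then holds for $j=0$, because $\varphi^j(t_j)=t_0^{p^j}$ and $\varphi_q(\be_0)=\be_0C(t_0)$. Finally $G_j(a)=C_j(t_j)\varphi(G_{j+1}(a))C_j(a(t_j))^{-1}$, and we conclude by Lemma~\ref{Lem rigid}(i) with $i=0$ and $\nu=1$.
\end{proof}

For $J\subseteq\cJ$ define the monomials
\[
Z_J\eqdef\prod_{j\in J}X_{j+1}X_j^{-h_j},\qquad Z'_J\eqdef\prod_{j\in J}X_j^{-m_j}.
\]
Since $r_j+m_j=p-1$, we have
\begin{equation}\label{Eq pole}
\deg(Z_LZ'_J)\geq-f(p-1)\qquad\text{for all }J,L\subseteq\cJ.
\end{equation}

\begin{corollary}\label{Cor basis}
The module $\cD\eqdef D_A^\otimes(\rhobar^\vee(1))$ has a basis $(\varepsilon_J)_{J\subseteq\cJ}$ with the following properties, where $\cD^{\geq k}\eqdef\bigoplus_JA^{\geq k}\varepsilon_J$:
\begin{enumerate}
\item $\varphi(\varepsilon_J)=c_JZ'_J\sum_{L:\,J\subseteq L+1}Z_L\varepsilon_L$;
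\item $a(\varepsilon_J)\equiv\ovl a^{\,-r-m_J}\varepsilon_J\bmod\cD^{\geq f+1}$ for $a\in\OK\x$;
\item $\varphi(\cD^{\geq f+k})\subseteq\cD^{\geq f+pk}$ for all $k\in\ZZ$.
\end{enumerate}
\end{corollary}

\begin{proof}
The Tate twist leaves $\varphi$ unchanged and multiplies the action of $a$ by $\prod_j\sigma_j(\ovl a)$ (\cite[Lemma~2.9.7]{BHHMS3}). Let $b_J$ be the tensor product of the $\gamma_je_j$ for $j\in J$ and the $e'_j$ for $j\notin J$. We have $\varphi(e_{j+1})=\alpha_je_j$ and $\varphi(e'_{j+1})=\beta_jt_j^{h_j}(e'_j+\gamma_je_j)$, so
\[
\varphi(b_{J+1})=c_J\prod_{j\notin J}t_j^{h_j}\sum_{J'\supseteq J}b_{J'}.
\]
This becomes (i) in the basis
\[
\varepsilon_J\eqdef Z_J^{-1}\prod_{j\in\cJ}X_j^{-h_j}\cdot b_{J+1}=\prod_{j\in J}X_{j+1}^{-1}\prod_{j\notin J}X_j^{-h_j}\cdot b_{J+1}.
\]
By Theorem~\ref{Thm Galois} and \eqref{Eq aX}, the coefficient of $\varepsilon_J$ in $a(\varepsilon_J)$ lies in $\ovl a^{\,-r-m_J}+A^{\geq p-1}$. For $L\neq J$, the coefficient of $\varepsilon_L$ has degree at least $\sum_j(p-1-r_j)$, summed over the symmetric difference of $J$ and $L$. By \eqref{Eq generic} this gives (ii). Part (iii) follows from (i) and \eqref{Eq pole}.
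\end{proof}

\section{Polynomials on Witt vectors of length two}\label{Sec Witt}

In this section we construct a finite-dimensional representation $\cW$ of $K_0$ and attach measures on $\OK/p^2$ to its elements. The main result is Proposition~\ref{Prop Theta}. Nothing here involves $\pi$.

Let $(x,y)=((x_0,x_1),(y_0,y_1))$ be the coordinates of a column vector of Witt vectors of length two over $\FF$, and put $u\eqdef x_1y_0^p-x_0^py_1$. A \emph{form} is a homogeneous element of $\FF[x_0,y_0,u]$, where $x_0,y_0$ have degree $1$ and $u$ has degree $2p$. The second Witt coordinate of $ax+by$ is $a_0^px_1+b_0^py_1$ plus a homogeneous polynomial of degree $p$ in $x_0,y_0$. So for $g\in\GL_2(W_2(\FF))$,
\[
u\circ g=\det(\ovl g)^pu+(\text{a form of degree $2p$ in }x_0,y_0).
\]
A scalar matrix $d$ multiplies $u$ by exactly $\ovl d^{\,2p}$. Thus forms of degree $n$ are stable under $P\mapsto P\circ g$, and a scalar $d$ multiplies them by $\ovl d^{\,n}$.

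Consider the commuting derivations $\nabla_x\eqdef\partial_{x_0}-x_0^{p-1}\partial_{x_1}$ and $\nabla_y\eqdef\partial_{y_0}-y_0^{p-1}\partial_{y_1}$. The next lemma is Bol's identity in this setting.

\begin{lemma}\label{Lem Bol}
Let $m\geq1$ and let $P$ be a form of degree $\equiv m-1\bmod p$. Then $P^{[m]}\eqdef(-y_0)^{-m}\nabla_x^mP$ is a polynomial, and $(P\circ g)^{[m]}=\det(\ovl g)^m\,P^{[m]}\circ g$ for all $g\in\GL_2(W_2(\FF))$.
\end{lemma}

\begin{proof}
For $w=(w_1,w_2)\in\ovl\FF^2$ put $\nabla_w\eqdef w_1\nabla_x+w_2\nabla_y$. This is the derivative along translation by the Teichm\"uller vector $[\tau w]$, where $\tau^2=0$. As $g[\tau w]=[\tau\ovl gw]$, we get $\nabla_w(P\circ g)=(\nabla_{\ovl gw}P)\circ g$.

The Euler operator $x_0\nabla_x+y_0\nabla_y$ kills $u$, so it multiplies $P$ by $m-1$. Each of $\nabla_x,\nabla_y$ lowers its eigenvalue by one. Hence it kills $\nabla_x^i\nabla_y^{m-1-i}P$ for $0\leq i\leq m-1$. It follows that $\nabla_x^i\nabla_y^{m-i}P=(-x_0/y_0)^{m-i}\nabla_x^mP$ for $0\leq i\leq m$, and so
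\[
\nabla_w^mP=(x_0w_2-y_0w_1)^mP^{[m]}.
\]
Taking $w=(0,1)$ shows that $P^{[m]}$ has no pole. Applying $\ovl g$ to both $(x_0,y_0)$ and $w$ multiplies $x_0w_2-y_0w_1$ by $\det\ovl g$, which gives the transformation rule.
\end{proof}

Let $\cW_j$ be the space of forms of degree $2p^2-2-r_j$. Let $\cS_j$ be the space of forms of degree $2p-2-r_j$ in $x_0,y_0$ alone. We let $K_0$ act on $\cW\eqdef\bigotimes_j\cW_j$ and on $\cS\eqdef\bigotimes_j\cS_j$ by
\[
g\Big(\bigotimes_jP_j\Big)\eqdef\det(\ovl g)^{-r}\bigotimes_jP_j\circ\sigma_j(g)^{-1}.
\]
A scalar $d$ acts by $\ovl d^{\,-r}$, and $K_1$ acts trivially on $\cS$. Taking the coefficient of $u^{p-1}$ in each factor is a $K_0$-equivariant surjection $\cW\to\cS$, written $P\mapsto\ovl P$.

We usually set $y=1$ and $x=(z,u)$. Then $\nabla_x=\partial_z-z^{p-1}\partial_u$, and $\cW_j$ has the basis
\begin{equation}\label{Eq monomials}
z^su^{p-1-k},\qquad0\leq k\leq p-1,\quad0\leq s\leq2p-2-r_j+2pk.
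\end{equation}
We write $[z^s]$ for the coefficient of $z^s$. For $i\in\ZZ$, let $\chi^{(i)}$ be the character $\smat{a&b\\pc&d}\mapsto\ovl a^{\,r}(\ovl a/\ovl d)^i$ of $I$, and put $\chi_J\eqdef\chi^{(m_J)}$. The linear form $\bigotimes_j[z^{s_j}]\in\cS^\vee$ has $H$-weight $\chi^{(\sum_js_jp^j)}$. In particular
\[
v_J\eqdef\bigotimes_j\big[z^{p-1+m_j\one_{j\in J}}\big]\qquad\text{and}\qquad v'_J\eqdef\bigotimes_j\big[z^{m_j\one_{j\in J}}\big]
\]
both have weight $\chi_J$, and $\bw v_J=(-1)^rv'_{J^c}$. The vector $v_J$ is $I_1$-invariant, since $N_0$ acts by translations and $\binom s{p-1}\equiv0\bmod p$ for $p\leq s\leq2p-2$. Comparing $p$-adic digits with the help of \eqref{Eq generic}, we also see that
\begin{equation}\label{Eq distinct}
\chi^{(m_J-\sum_jk_jp^j)}=\chi_{J'}\ \text{ with }0\leq k_j\leq f\quad\Longrightarrow\quad J=J'\text{ and }\un k=\un0.
\end{equation}

\begin{lemma}\label{Lem sums}
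For $\un n\in\ZZ_{\geq0}^f$ put $n_j^*\eqdef p-1+pn_{j+1}-n_j$. For $\un e\in\ZZ_{\geq0}^f$, the sum $\sum_{s\in\Fq}\prod_j\sigma_j(s)^{e_j}$ is $-1$ if $\un e=\un n^*$ for some (necessarily unique) $\un n$, and is $0$ otherwise. If $\un n\neq\un0$, then $n_j^*\geq2p-2$ for some $j$.
\end{lemma}

\begin{proof}
The sum is $-1$ if $\sum_je_jp^j$ is a positive multiple of $q-1$, and $0$ otherwise. The unique rational solution of $\un e=\un n^*$ is given by $(q-1)(n_j+1)=\sum_{i=0}^{f-1}e_{j+i}p^i$, which proves the first claim. For the second, choose $j$ with $n_{j+1}$ maximal.
\end{proof}

\begin{lemma}\label{Lem S}
\begin{enumerate}
\item The vector $v_\emptyset$ generates a subrepresentation of $\cS^\vee$ isomorphic to $\sigma$, and $\sigma$ occurs only once among the constituents of $\cS^\vee$.
\item For all $J\subseteq\cJ$ we have $\sum_{s\in\Fq}s^{m_J}\delta_{[s]}v'_J=-(-1)^{m_J}v_\emptyset$.
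\end{enumerate}
\end{lemma}

\begin{proof}
(i). By Lemma~\ref{Lem Bol}, the maps $P_j\mapsto P_j^{[m_j]}$ send $\cS$ equivariantly to a twist of the irreducible representation $\bigotimes_j(\Sym^{r_j}\FF^2)^{\sigma_j}$. The form $v_\emptyset$ factors through this map and is $I_1$-invariant of weight $\chi^{(0)}$, so it generates $\sigma$. The weight of $\bigotimes_j[z^{p-2}]$ occurs in $\sigma$. It occurs only once in $\cS^\vee$, because all exponents satisfy $|s_j-(p-2)|\leq p-2$.

(ii). On $\bigotimes_jz^{e_j}$ the left side takes the value $\prod_{j\in J}\binom{e_j}{m_j}\sum_s\prod_j\sigma_j(s)^{e_j}$. As $e_j<2p-2$, Lemma~\ref{Lem sums} shows that this vanishes unless every $e_j$ is $p-1$. In that case it is $-(-1)^{m_J}$.
\end{proof}

For $P=\bigotimes_jP_j\in\cW$ and $J\subseteq\cJ$, define a function on $(\OK/p^2)^2=W_2(\Fq)^2$ by
\[
P_J\eqdef\prod_{j\notin J}P_j\circ\sigma_j\cdot\prod_{j\in J}P_j^{[m_j]}\circ\sigma_j,
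\]
and extend the definition linearly in $P$. It gives two measures:
\[
\mu_J(P)\eqdef\sum_{x\in\OK/p^2}P_J(x,1)\delta_x,\qquad\lambda_J(P)\eqdef\sum_{x\in\OK/p}P_J(px,1)\delta_x.
\]
They lie in $\FF[\OK/p^2]=R/(X_j^{p^2})_j$ and $\FF[\OK/p]=R/(X_j^p)_j$ respectively. Let $R_J$ denote the quotient $R/\fm^{f+1}$ of $\FF[\OK/p]$, on which $g=\smat{a&b\\pc&d}\in I$ acts by $g\delta_x\eqdef\chi_J(g)^{-1}\delta_{(ax+b)/d}$.

\begin{lemma}\label{Lem lambda}
\begin{enumerate}
\item The map $\mu_J$ is $N_0$-equivariant, and $\mu_J(P)=\sum_{x\in\OK/p}\delta_x\varphi\big(\lambda_J(\delta_{-x}P)\big)$.
\item For $g\in I$ we have $\lambda_J(\bp g\bp^{-1}P)=g\lambda_J(P)$ in $R_J$.
\item We have $\lambda_J(P)\equiv-(-1)^{|J|}\big(\prod_{j\in J}r_j!\big)^{-1}v'_J(\ovl P)\bmod\fm$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma~\ref{Lem Bol} gives $(g^{-1}P)_J=\det(\ovl g)^{r+m_J}P_J\circ g$ for $g\in K_0$. For $g\in N_0$ this yields (i). For scalar $g$ it yields $P_J(dx,dy)=\ovl d^{\,-r-2m_J}P_J(x,y)$. Hence for $g'=\bp g\bp^{-1}=\smat{a&pb\\c&d}$ we find
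\[
(g'^{-1}P)_J(px,1)=(\ovl a\ovl d)^{r+m_J}P_J\big(p(ax+b),\,pcx+d\big)=\chi_J(g)P_J\big(p(ax+b)/d,\,1\big),
\]
which is (ii). By Lemma~\ref{Lem sums}, summing $P_J(px,1)$ over $x$ amounts to setting $z=0$, taking the coefficient of $u^{p-1}$ in each factor, and changing the sign. In a factor $j\in J$ this coefficient is $(-1)^{m_j}m_j!\,[z^{m_j}]\ovl P_j$. Wilson's theorem gives $(-1)^{m_j}m_j!=-1/r_j!$, which proves (iii).
\end{proof}

The following combination of the $\mu_J$ is dictated by Corollary~\ref{Cor basis}(i). For $L\subseteq\cJ$ put
\begin{equation}\label{Eq Theta}
\Theta_L(P)\eqdef Z_L\sum_{J\subseteq L+1}(-1)^{|J|}Z'_J\,\mu_J(P)\ \in A/A^{\geq f+1}.
\end{equation}
By \eqref{Eq pole} and $(p-f)(p-1)>f$, it depends only on the $\mu_J(P)$ modulo $\fm^{p(p-1)}$.

\begin{proposition}\label{Prop Theta}
The element $\Theta_L(P)$ lies in $R/\fm^{f+1}$ and depends only on $\ovl P$. The resulting map $\Theta_L:\cS\to R_L$ is $I$-equivariant, and
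\[
\Theta_L(\ovl P)\equiv\prod_{j\in L}\frac{h_{j+1}}{h_j!}\cdot v_L(\ovl P)\mod\fm.
\]
\end{proposition}

\begin{proof}
We may take $P=\bigotimes_jP_j$ with $P_j=z^{s_j}u^{p-1-k_j}$ as in \eqref{Eq monomials}.

\medskip\noindent\textbf{Step 1.} We expand $\Theta_L(P)$. For a polynomial $Q(z,u)$, let $\widehat Q$ be the coefficient of $u^{p-1}$ in $Q\cdot E(zX_j)E(uX_j^p)$, where $j$ is the factor under consideration. Thus
\[
\widehat P_j=z^{s_j}X_j^{pk_j}E(zX_j)/k_j!.
\]
Since $E'(y)/E(y)=\sum_{i\geq0}y^{p^i-1}$, the derivation $\nabla_x$ multiplies $E(zX_j)E(uX_j^p)$ by $X_j$ modulo $X_j^{p^2}$. A $u$-derivative has no term in $u^{p-1}$. It follows that $\widehat{-\nabla_xQ}\equiv(X_j-\partial_z)\widehat Q\bmod X_j^{p^2}$.

Now insert \eqref{Eq AH} in the definition of $\mu_J(P)$, and sum over the two Witt coordinates of $x$ using Lemma~\ref{Lem sums}. In the sum over the second coordinate, a term with $\un n\neq\un0$ takes at least $u^{p-1}$ from some $E(uX_j^p)$, so it lies in $\fm^{p(p-1)}$. Therefore
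\[
\mu_J(P)\equiv\sum_{\un n\geq\un0}\ \prod_j[z^{n_j^*}]\Big((X_j-\partial_z)^{m_j\one_{j\in J}}\widehat P_j\Big)\mod\fm^{p(p-1)}.
\]
The sum over $J$ in \eqref{Eq Theta} now factors, and we get
\begin{equation}\label{Eq expansion}
\Theta_L(P)=\sum_{\un n\geq\un0}Z_L\prod_j[z^{n_j^*}]\big(\Lambda_j\widehat P_j\big),\qquad
\Lambda_j\eqdef\begin{cases}1-(1-X_j^{-1}\partial_z)^{m_j}&\text{if }j-1\in L,\\1&\text{otherwise.}\end{cases}
\end{equation}

\medskip\noindent\textbf{Step 2.} We show that at most one term survives. By homogeneity, the $j$-th factor in \eqref{Eq expansion} is a scalar multiple of $X_j^{n_j^*-s_j+pk_j}$. So the term of index $\un n$ is a multiple of a monomial of degree $\sum_j\nu_j$, where
\[
\nu_j\eqdef(p-1)(n_{j+1}+1)-s_j+pk_j-r_j\one_{j\in L}.
\]
Suppose that this term is nonzero. Fix $j$, and write $n\eqdef n_{j+1}$, $k\eqdef k_j$ and $e\eqdef\one_{j\in L}$.

We have $n\geq e$. Otherwise $n_{j+1}^*\equiv-1\bmod p$ and $\Lambda_{j+1}\widehat P_{j+1}$ is a $z$-derivative, so the factor $j+1$ vanishes. We also have $s_j\leq pn+p-1$, because $n_j^*<p(n+1)$ and $\partial_z$ preserves the ideal $(z^{p(n+1)})$. This bound on $s_j$ and the one in \eqref{Eq monomials} give
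\[
\text{(a)}\quad\nu_j\geq pk-n-r_je,\qquad\qquad\text{(b)}\quad\nu_j\geq(p-1)(n-1)-pk+r_j(1-e).
\]
There are four cases.
\begin{itemize}[itemsep=0pt]
\item If $k=0$ and $n=e$, then $\nu_j\geq0$, by (a) for $e=0$ and by (b) for $e=1$.
\item If $k=0$ and $n>e$, then $\nu_j\geq r_j$ by (b).
\item If $k\geq1$ and $n\leq2k$, then $\nu_j\geq p-2-r_j$ by (a).
\item If $k\geq1$ and $n>2k$, then $\nu_j\geq p-2$ by (b).
\end{itemize}
In the last three cases $\nu_j>f$ by \eqref{Eq generic}. So the term lies in $A^{\geq f+1}$ unless $k_j=0$ and $n_{j+1}=\one_{j\in L}$ for every $j$. In particular $\Theta_L$ factors through $\cS$.

\medskip\noindent\textbf{Step 3.} We examine the remaining term. It is a scalar multiple of $\prod_jX_j^{\nu_j}$, where now $\nu_j=p-1+m_j\one_{j\in L}-s_j$. By Step~2 the scalar is zero unless all $\nu_j\geq0$. Hence $\Theta_L$ takes values in $R/\fm^{f+1}$, and the exponents show that $\Theta_L:\cS\to R_L$ is $H$-equivariant. It is $N_0$-equivariant by Lemma~\ref{Lem lambda}(i), and $K_1$ acts trivially on both sides. So it is $I$-equivariant.

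A constant term occurs only when $s_j=p-1+m_j\one_{j\in L}$ for all $j$, that is, for the monomial detected by $v_L$. To find it, set every $X_j$ equal to $1$. If $j-1\notin L$, the $j$-th factor is $[z^{p-1+p\one_{j\in L}}]\big(z^{s_j}E(z)\big)$. This is $1/h_j!$ for $j\in L$ and $1$ for $j\notin L$. If $j-1\in L$, then $n_j^*\equiv-2\bmod p$, so only the part $m_j\partial_z$ of $\Lambda_j$ contributes. The previous value is then multiplied by $-m_j=h_j$ in $\FF$. The product of these factors is the stated constant.
\end{proof}

\section{Proof of the theorem on \texorpdfstring{$D_A(\pi)$}{DA(pi)}}\label{Sec main}

In this section we assemble the maps $\Theta_L$ into an approximate morphism $\pi^\vee\to\cD$ and lift it to an isomorphism $D_A(\pi)\cong\cD$. We begin with the known properties of $\pi$. Write $\fm_{K_1}$ for the maximal ideal of $\FF\ddbra{K_1}$.

\begin{proposition}\label{Prop input}
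Under the hypotheses of Theorem~\ref{Thm main}, $\pi$ is admissible, has a central character, and satisfies the following.
\begin{enumerate}
\item The representation $\pi^{K_1}$ is isomorphic to $D_0(\rhobar)$. This is the largest subrepresentation of the injective envelope of $\sigma$ over $\GL_2(\Fq)$ in which $\sigma$ occurs only once.
\item The action of $\gr\FF\ddbra{I_1}$ on $\gr(\pi^\vee)$ factors through the commutative ring $\FF[y_j,z_j:j\in\cJ]/(y_jz_j:j\in\cJ)$. Here $y_j$ and $z_j$ are the classes in $\fm_{I_1}/\fm_{I_1}^2$ of $Y_j\in\fm$ and of $\sum_{a\in\Fq\x}a^{-p^j}\smat{1&0\\p[a]&1}\in\fm_{K_1}$.
\item If $v\in\pi^{I_1}$ has weight $\chi_J$, then
\[
\sum_{s\in\Fq}s^{m_J}\delta_{[s]}\,\bp v=x(J)\sum_{s\in\Fq}s^{m_{J^c}}\delta_{[s]}\,\bw v,\qquad\text{where }x(J)=-c_J^{-1}\prod_{j\in J}\frac{h_j}{h_{j+1}}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For (i) see \cite{Le19} and \cite[Thm.~1.1]{DL21}; the representation $D_0(\rhobar)$ is defined in \cite[\S13]{BP12}. By the proof of \cite[Thm.~6.3(i)]{Wang1} and by \cite[Prop.~6.4.6]{BHHMS1}, each character of $\pi^{I_1}$ occurs once in $\pi[\fm_{I_1}^3]$. This implies (ii) by the proof of \cite[Cor.~5.3.5]{BHHMS1}. Part (iii) is \cite[Thms.~1.1, 1.2]{BD14}, where $\gamma_j$ is called $x_{v,\sigma_j}$. That paper labels the local factor by the Galois representation whose Serre weights occur in it, which here is $\rhobar$. We have only rewritten its formulas, using $\smat{[s]&1\\1&0}=\delta_{[s]}\bw$, $\bw\smat{0&1\\p&0}=\bp$ and
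\[
\frac{\prod_{j\in J,\,j-1\notin J}\gamma_jh_j}{\prod_{j\notin J,\,j-1\in J}\gamma_jh_j}=\prod_{j\in J}\frac{\gamma_jh_j}{\gamma_{j+1}h_{j+1}}.\qedhere
\]
\end{proof}

Let $k\geq1$, and let $\theta:\pi^\vee\to\cD/\cD^{\geq f+k}$ be a continuous $R$-linear $\OK\x$-equivariant map. By Corollary~\ref{Cor basis}(iii) we may define
\[
\cT\theta:\pi^\vee\to\cD/\cD^{\geq f+pk},\qquad\ell\mapsto\sum_{x\in\OK/p}\delta_x\,\varphi\big(\theta(\psi(\delta_{-x}\ell))\big).
\]
The summands do not depend on the representatives $x$, since $\psi\delta_{py}=\delta_y\psi$. Translating or scaling the representatives shows that $\cT\theta$ is again continuous, $R$-linear and $\OK\x$-equivariant.

\begin{lemma}\label{Lem lift}
Let $\theta_0:\pi^\vee/\fm_{K_1}\pi^\vee\to\cD^{\geq0}/\cD^{\geq f+1}$ be $R$-linear and $\OK\x$-equivariant, and suppose that $\cT\theta_0\equiv\theta_0\bmod\cD^{\geq f+1}$. Then there is a continuous $A$-linear $\OK\x$-equivariant map $\theta:D_A(\pi)\to\cD$ which lifts $\theta_0$ on $\pi^\vee$ and satisfies
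\begin{equation}\label{Eq commute}
(\mathrm{id}\otimes\varphi)\circ(\mathrm{id}\otimes\theta)\circ\beta=\theta.
\end{equation}
\end{lemma}

\begin{proof}
By induction $\cT^{n+1}\theta_0\equiv\cT^n\theta_0\bmod\cD^{\geq f+p^n}$. The limit is a continuous $R$-linear $\OK\x$-equivariant map $\theta:\pi^\vee\to\cD$ which lifts $\theta_0$ and satisfies $\cT\theta=\theta$. We claim that
\begin{equation}\label{Eq filtered}
\theta(\fm_{I_1}^k\pi^\vee)\subseteq\cD^{\geq k}\qquad\text{for all }k\geq0.
\end{equation}
For $k\leq f+1$ this follows from the hypotheses on $\theta_0$, because $I_1=N_0K_1$.

Assume \eqref{Eq filtered} for some $k\geq f+1$. The group $N_0$ normalizes $K_1$, and $\bp^{-1}K_1\bp\subseteq I_1$. Hence $\psi\delta_{-x}$ maps $\fm_{K_1}^k\pi^\vee$ into $\fm_{I_1}^k\pi^\vee$. From $\theta=\cT\theta$ and Corollary~\ref{Cor basis}(iii) we get
\[
\theta(\fm_{K_1}^k\pi^\vee)\subseteq\cD^{\geq f+p(k-f)}\subseteq\cD^{\geq k+1}.
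\]
By $R$-linearity we also have $\theta(\fm\cdot\fm_{I_1}^k\pi^\vee)\subseteq\cD^{\geq k+1}$. A monomial in the commuting variables $y_j,z_j$ is either divisible by some $y_j$ or involves only the $z_j$. So by Proposition~\ref{Prop input}(ii), the subspace $\fm\cdot\fm_{I_1}^k\pi^\vee+\fm_{K_1}^{k+1}\pi^\vee$ is dense in $\fm_{I_1}^{k+1}\pi^\vee$. This proves \eqref{Eq filtered} for $k+1$.

By \eqref{Eq filtered}, the $A$-linear extension of $\theta$ respects the tensor product filtration, so it extends to $D_A(\pi)$. On $\pi^\vee$ the identity \eqref{Eq commute} is $\cT\theta=\theta$, and it extends by linearity and continuity.
\end{proof}

We now relate $\pi$ to $\cW$. Let $\Omega$ be the injective envelope of $\sigma$ among smooth representations of $K_0$. By Proposition~\ref{Prop input}(i) the $K_0$-socle of $\pi$ is $\sigma$, so we may view $\pi$ inside $\Omega$. By Lemma~\ref{Lem S}(i) we have $\sigma\subseteq\cS^\vee\subseteq\cW^\vee$. Extend the inclusion of $\sigma$ in $\Omega$ to a $K_0$-equivariant map
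\[
\iota:\cW^\vee\to\Omega.
\]
Then $\iota(\cS^\vee)$ lies in $\Omega^{K_1}$ and contains $\sigma$ only once, so it lies in $\pi^{K_1}$ by Proposition~\ref{Prop input}(i). Dually, we get a $K_0$-equivariant map $\Omega^\vee\to\cW$, $\ell\mapsto P_\ell$, such that $\ovl P_\ell$ depends only on the restriction of $\ell$ to $\pi^{K_1}$. In particular $\ovl P_\ell$ makes sense for $\ell\in\pi^\vee$. We keep the names $v_J,v'_J$ for the images of these vectors in $\pi$.

\begin{lemma}\label{Lem diagram}
The $v_J$ form a basis of $\Omega^{I_1}=\pi^{I_1}$, and the $v'_J$ form a basis of the invariants of $\bp I_1\bp^{-1}$ in $\Omega$. Moreover $\bp v_J=x(J)v'_J$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Lem S}(ii) the $v'_J$ are nonzero in $\pi$, hence so are the $v_J$. Their weights are distinct by \eqref{Eq distinct}. The space $\Omega^{K_1}$ is the injective envelope of $\sigma$ over $\GL_2(\Fq)$. It has dimension $(2p)^f$ (\cite[\S3]{BP12}) and is free over $\FF[I_1/K_1]$, so $\dim\Omega^{I_1}=2^f$. As $\bp I_1\bp^{-1}=\bw I_1\bw$, the first sentence follows.

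Comparing weights, we get $\bp v_J=cv'_J$ for some $c\in\FF$. Substitute this and $\bw v_J=(-1)^rv'_{J^c}$ in Proposition~\ref{Prop input}(iii). By Lemma~\ref{Lem S}(ii) we obtain $(-1)^{m_J}c=(-1)^{r+m_{J^c}}x(J)$. Since $r+m_J+m_{J^c}=q-1$ is even, $c=x(J)$.
\end{proof}

\begin{lemma}\label{Lem compare}
For $\ell\in\Omega^\vee$ and $J\subseteq\cJ$ we have
\[
\Theta_J\big(\ovl P_{\psi(\ell|_\pi)}\big)=(-1)^{|J|}c_J^{-1}\lambda_J(P_\ell)\qquad\text{in }R_J.
\]
\end{lemma}

\begin{proof}
Both sides are continuous linear functions of $\ell$. By Proposition~\ref{Prop Theta} and Lemma~\ref{Lem lambda}(ii), both carry the action of $\bp g\bp^{-1}$ on $\Omega^\vee$ to that of $g\in I$ on $R_J$. By Proposition~\ref{Prop Theta} and Lemma~\ref{Lem diagram}, the left side is congruent modulo $\fm$ to
\[
\prod_{j\in J}\frac{h_{j+1}}{h_j!}\cdot\ell(\bp v_J)=-c_J^{-1}\Big(\prod_{j\in J}r_j!\Big)^{-1}\ell(v'_J).
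\]
So is the right side, by Lemma~\ref{Lem lambda}(iii).

Suppose that the difference is not identically zero. Choose a monomial $\prod_jX_j^{k_j}$ of least degree that occurs in it for some $\ell$; then $1\leq\sum_jk_j\leq f$. The coefficient of this monomial is a nonzero continuous linear form on $\Omega^\vee$, that is, a vector of $\Omega$. It is fixed by $\bp I_1\bp^{-1}$, because $I_1$ acts trivially on the graded pieces of $R_J$. Its weight is $\chi^{(m_J-\sum_jk_jp^j)}$. This contradicts Lemma~\ref{Lem diagram} and \eqref{Eq distinct}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm main}]
Define
\[
\theta_0:\pi^\vee/\fm_{K_1}\pi^\vee\to\cD^{\geq0}/\cD^{\geq f+1},\qquad\theta_0(\ell)\eqdef\sum_{L\subseteq\cJ}\Theta_L(\ovl P_\ell)\,\varepsilon_L.
\]
This map is $R$-linear and $\OK\x$-equivariant by Proposition~\ref{Prop Theta} and Corollary~\ref{Cor basis}(ii). Given $\ell\in\pi^\vee$, extend it to $\Omega$. Modulo $\cD^{\geq f+1}$ we have
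\begin{align*}
\cT\theta_0(\ell)&\equiv\sum_J(-1)^{|J|}c_J^{-1}\sum_{x\in\OK/p}\delta_x\varphi\big(\lambda_J(\delta_{-x}P_\ell)\big)\varphi(\varepsilon_J)&&\text{(Lemma~\ref{Lem compare})}\\
&\equiv\sum_J(-1)^{|J|}c_J^{-1}\mu_J(P_\ell)\,\varphi(\varepsilon_J)&&\text{(Lemma~\ref{Lem lambda}(i))}\\
&\equiv\sum_LZ_L\sum_{J\subseteq L+1}(-1)^{|J|}Z'_J\,\mu_J(P_\ell)\,\varepsilon_L&&\text{(Corollary~\ref{Cor basis}(i))}\\
&\equiv\theta_0(\ell)&&\text{(by \eqref{Eq Theta})}.
\end{align*}
So Lemma~\ref{Lem lift} provides $\theta:D_A(\pi)\to\cD$.

Choose $\ell_J\in\pi^\vee$ with $\ell_J(v_J)=1$ and $\ell_J(v_L)=0$ for $L\neq J$. By Proposition~\ref{Prop Theta}, $\theta(\ell_J)\in\FF\x\varepsilon_J+\cD^{\geq1}$. Hence the $\theta(\ell_J)$ form an $A$-basis of $\cD$.

On the other hand, the classes of the $\ell_J$ span $\pi^\vee/\fm_{I_1}\pi^\vee$ by Lemma~\ref{Lem diagram}. We have $\gr D_A(\pi)=\gr(\pi^\vee)[(y_0\cdots y_{f-1})^{-1}]$ (\cite[\S3.1.1]{BHHMS2}), and the $z_j$ act on this module as zero by Proposition~\ref{Prop input}(ii). So these classes generate $\gr D_A(\pi)$ over $\gr A$. By completeness, the $\ell_J$ generate $D_A(\pi)$ over $A$.

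Thus $\theta$ takes a generating family to a basis, and is an isomorphism of $A$-modules. It commutes with $\OK\x$. By \eqref{Eq commute}, $\beta$ is bijective and $\theta$ commutes with $\varphi$. Since $\cD=D_A^\otimes(\rbar_v(1))$, the theorem follows.
\end{proof}

\end{document}
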